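# Complex zeros and projections of convex curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the homogeneous coordinates of every closed convex curve in $\mathbb RP^n$ extend to the disc as the solutions of a Riemann–Hilbert problem for an equation $f_{\bar z}=b\bar f$. Thus every periodic Chebyshev space has a fundamental theorem of algebra. We then answer the questions of Sedykh and Shapiro on projections. Namely, i) every closed curve of finite order is a projection of a convex curve; ii) for an immersed plane curve, the least dimension of such a convex curve is given by a minimal area on the sphere; iii) their conjectured description of the projections from $\mathbb RP^3$ is correct.

## §1. Introduction and results

Let us fix the terminology. Smooth means $C^\infty$, and $S^1=\mathbb R/2\pi\mathbb Z$. Zeros, intersections and tangents are always counted with multiplicities. A function $u$ has *parity $n$* if $u(x+2\pi)=(-1)^nu(x)$. We describe a closed curve in $\mathbb RP^m$ by its homogeneous coordinates, that is, by a smooth nowhere zero map $\gamma:\mathbb R\to\mathbb R^{m+1}$ of some parity.

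**Main definition.** The *order* of a closed curve is the supremum of the number of its intersections with a hyperplane. A closed curve in $\mathbb RP^n$ is *convex* if its order is $n$.

Equivalently, the coordinates form a basis of a *Chebyshev space of degree $n$*. This is an $(n+1)$-dimensional space of smooth functions of parity $n$ whose nonzero elements have at most $n$ zeros on $S^1$. The model is the space $T_n$ spanned by $\cos\frac{kx}2$ and $\sin\frac{kx}2$, where $0\le k\le n$ and $k\equiv n \bmod 2$. It defines the rational normal curve $\rho_n$.

Sedykh and Shapiro [SeSh] studied how far an arbitrary convex curve behaves like $\rho_n$. The total reality conjecture for $\rho_n$ was proved in [EG] and [MTV]. The counterexample for general convex curves given in [SeSh] was withdrawn in [SS2]; see also [KP]. The degree of the developable hypersurface was found in [SS1] and [SSS].

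One basic difference remains: $\rho_n$ has complex points, while a general convex curve is only smooth. Our main result supplies every convex curve with complex points.

Let $\Delta$ be the closed unit disc. Let $\mathcal B$ be the set of complex functions in $L^4(\Delta)$ which are smooth on $\Delta\setminus\{0\}$.

**Definition.** For $b\in\mathcal B$ and $n\ge0$, let $K_n(b)$ be the real vector space of all $f\in W^{1,4}(\Delta)$ such that
$$f_{\bar z}=b\bar f,\qquad e^{-inx/2}f(e^{ix})\in\mathbb R .$$
The real function $e^{-inx/2}f(e^{ix})$ is the *trace* of $f$.

For $b=0$ the traces form $T_n$. For any $b$ they form a Chebyshev space of degree $n$, by the classical theory of Bers and Vekua [Be], [V]; compare [HLS]. We prove the converse.

**Theorem A.** *Every Chebyshev space of degree $n$, multiplied by a suitable positive smooth periodic function, is the space of traces of $K_n(b)$ for some $b\in\mathcal B$.*

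**Corollary.** *Let $W$ be a Chebyshev space of degree $n$, extended to $\Delta$ as in Theorem A.*

1. *Taking zeros is a bijection from $P(W)$ to the set of effective divisors of degree $n$ on $\Delta$, where interior points have degree two.*
2. *$W$ belongs to an increasing chain of Chebyshev spaces, one in each nonnegative degree congruent to $n$ modulo $2$.*

Part 2 is recorded for later use and is not claimed as new; compare [An].

**Definition.** A curve $\gamma$ in $\mathbb RP^m$ is a *projection* of a curve $\Gamma$ in $\mathbb RP^n$ if $\gamma=Q\Gamma$ for a linear map $Q$ and suitable homogeneous coordinates. Let $n(\gamma)$ be the least $n$ for which $\Gamma$ can be chosen convex.

By the Corollary, the possible dimensions are exactly $n(\gamma),n(\gamma)+2,\dots$. The paper [SeSh] ends with three questions, on which we know of no later progress.

**Problem on projections.** Is every smooth closed plane curve of finite order a projection of a convex curve? If so, what is $n(\gamma)$?

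**Conjecture on projections.** A smooth closed plane curve is a projection of a convex curve in $\mathbb RP^3$ if and only if it has order $3$, at most $3$ inflections, and class $4$.

Here the *class* is the largest number of tangent lines through a point. The first question has a positive answer in every dimension.

**Theorem B.** *For a smooth closed curve $\gamma$ in $\mathbb RP^m$ the following are equivalent:*

*a) $\gamma$ is a projection of a convex curve;*

*b) $\gamma$ has finite order;*

*c) no hyperplane has contact of infinite order with $\gamma$.*

*If these hold, and every curve sufficiently $C^\infty$-close to $\gamma$ can be cut by $r$ points into $r$ open arcs of order $m$, then $n(\gamma)\le(m+1)r$.*

To answer the second question, let $\gamma$ be an immersed closed curve of finite order in $\mathbb RP^2$, normalized by $|\gamma|=1$. Put
$$\tau=\gamma'/|\gamma'|,\qquad \gamma^*=\gamma\times\tau,\qquad L=\int_0^{2\pi}|\gamma'|\,dx .$$
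Thus $\gamma^*:S^1\to S^2$ is the dual curve. The sphere has its usual orientation and complex structure.

**Definition.** Let $\Sigma$ be a compact connected Riemann surface of genus zero with smooth boundary components $C_0,\dots,C_k$, $k\ge0$. Identify $C_0$ with $S^1$ by an orientation-preserving diffeomorphism. A *membrane* for $\gamma$ is a holomorphic map $\Phi:\Sigma\to S^2$, smooth up to the boundary, which equals $\gamma^*$ on $C_0$ and sends each other $C_j$ into some great circle. Its *degree* is $(L+\operatorname{Area}\Phi)/\pi$, where area is counted with multiplicity.

**Theorem C.** *An immersed closed plane curve $\gamma$ of finite order is a projection of a convex curve in $\mathbb RP^n$ if and only if it has a membrane of degree $n$. In particular,*
$$n(\gamma)=\frac1\pi\Big(L+\min_\Phi\operatorname{Area}\Phi\Big).$$

**Theorem D.** *The conjecture on projections is true. More precisely, an immersed closed plane curve is a projection of a convex curve in $\mathbb RP^3$ if and only if it has order $3$ and class at most $4$. It then has class exactly $4$, and one or three inflections.*

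**Remarks.** Theorem A is a smooth counterpart of Postnikov's theorem [Po] that every point of the positive Grassmannian comes from a network in a disc. Its proof uses a twisted form of Bers's antiderivative [Be]. The passage from complex points to membranes follows Klein [Kl], who represented the imaginary elements of a real algebraic curve by the real elements incident to them. Theorems A–D are proved in §§2–5, and §6 lists some problems.

## §2. Proof of Theorem A

We first show that finitely many first order differential operators turn any convex curve into $\rho_n$. We then show that the inverse of each such operator extends to the disc.

Let $\partial=d/dx$. Let $\mathcal F$ be the semigroup generated by the operators $\partial+\alpha$ with $\alpha\in\mathbb R\setminus\{0\}$, and by multiplications by positive smooth periodic functions.

**Proposition 1.** *For every Chebyshev space $W$ of degree $n$ there is $M\in\mathcal F$ with $MW=T_n$.*

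If $c$ is smooth and periodic with mean $\alpha\ne0$, then $\partial+c=e^{-C}(\partial+\alpha)e^C\in\mathcal F$, where $C'=c-\alpha$. This operator is invertible on functions of parity $n$:
$$(\partial+c)^{-1}u(x)=\frac1{\mu-1}\int_x^{x+2\pi}e^{\int_x^tc}\,u(t)\,dt,\qquad \mu=(-1)^ne^{2\pi\alpha}.\tag{2.1}$$

**2.1. Lemma.** *If $W$ is a Chebyshev space and $M\in\mathcal F$, then $M^{-1}W$ is a Chebyshev space.*

*Proof.* By Rolle's theorem for $e^{\alpha x}u$, the function $(\partial+\alpha)u$ has at least as many zeros on $S^1$ as $u$. ∎

The next lemma turns a rough approximation into an exact identity. All $L^1$-norms are taken over one period.

**2.2. Lemma.** *Let $\gamma:\mathbb R\to\mathbb R^{m+1}$ be smooth of parity $n$, and suppose that $\gamma,\gamma',\dots,\gamma^{(N-1)}$ span $\mathbb R^{m+1}$ at every point. Let $M_0=(\partial+\alpha_1)\cdots(\partial+\alpha_N)$ with distinct nonzero real $\alpha_j$. Then every smooth $\eta$ of parity $n$ which is sufficiently $L^1$-close to $M_0\gamma$ equals $M\gamma$ for some $M\in\mathcal F$.*

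*Proof.* Let $G$ be the matrix with columns $\gamma,\dots,\gamma^{(N-1)}$. The entries $r_0,\dots,r_{N-1}$ of $G^T(GG^T)^{-1}(\eta-M_0\gamma)$ are smooth, periodic and $L^1$-small. The operator $M=M_0+\sum r_j\partial^j$ satisfies $M\gamma=\eta$.

By Gronwall's inequality, the solutions of $My=0$ depend continuously in $C^{N-1}[0,2\pi]$ on the coefficients in $L^1$. The monodromy of $M_0$ has simple eigenvalues $e^{-2\pi\alpha_j}$. Hence $M$ has real solutions $y_j$, close to $e^{-\alpha_jx}$ on $[0,2\pi]$, with
$$y_j(x+2\pi)=\lambda_jy_j(x),\qquad 0<\lambda_j\neq1.$$
The Wronskians $D_j$ of $y_1,\dots,y_j$ therefore have no zeros. Put $D_0=1$. The Frobenius factorization [Co] reads
$$M=(\partial-c_N)\cdots(\partial-c_1),\qquad c_j=(\log|D_j/D_{j-1}|)'.$$
Each $c_j$ is smooth and periodic, with integral $\log\lambda_j\ne0$. So $M\in\mathcal F$. ∎

**2.3. Lemma.** *Let $\eta:\mathbb R\to\mathbb R^{m+1}$ be smooth of parity $n$. Suppose that $r\ge1$ points cut it into open arcs of order $m$, and that $(m+1)r\le n+1$. Then $\eta$ is an $L^1$-limit of functions $QM^{-1}\rho_n$, with $M\in\mathcal F$ and $Q$ linear.*

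*Proof.* Let $\mathcal K$ be the $L^1$-closure of $\{M^{-1}\rho_n:M\in\mathcal F\}$. It is preserved by multiplication by any bounded periodic $w\ge0$. It is also preserved by $(\partial+c)^{-1}$ for any bounded periodic $c\ge0$ of positive mean. Both facts follow by approximating $w$ and $c$ by positive smooth functions and using (2.1).

*An operation on $\mathcal K$.* Let $\xi\in\mathcal K$ be piecewise continuous. Take an interval $I=(s,t)$ of length less than $2\pi$ and a bounded function $w\ge0$ on $I$. Define $J_{I,w}\xi$ to be $\xi$ on the rest of the circle, and
$$J_{I,w}\xi(x)=\xi(s-0)+\int_s^xw\xi\qquad\text{for }x\in I.$$
We claim that $J_{I,w}\xi\in\mathcal K$.

For $R>0$, let $\xi_R$ be the solution of parity $n$ of the equation
$$\xi_R'=w\xi\ \text{ on }I,\qquad \xi_R'+R\xi_R=R\xi\ \text{ off }I.$$
It belongs to $\mathcal K$ by the two facts above. Put $t'=t-2\pi$. For $t'\le x\le s$ we have
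$$\xi_R(x)=e^{-R(x-t')}\xi_R(t')+\int_{t'}^xRe^{-R(x-y)}\xi(y)\,dy .$$
Also $\pm\xi_R(t')=\xi_R(s)+\int_Iw\xi$. So $\xi_R$ stays uniformly bounded as $R\to\infty$, and it converges to $J_{I,w}\xi$ almost everywhere. This proves the claim.

*Construction of $\eta$.* Take a closed subarc $[s,t]$ of one of the $r$ open arcs. Pólya's theorem represents a Chebyshev system on $[s,t]$ by iterated integrals, see [Co] or [KS, Ch. XI]. That is, there are positive smooth functions $w_j$ and vectors $v_j\in\mathbb R^{m+1}$ such that on $[s,t]$
$$\eta=w_0\eta_0,\qquad \eta_{j-1}(x)=v_{j-1}+\int_s^xw_j\eta_j\quad(1\le j\le m),\qquad \eta_m=v_m .$$

Choose points $s_0<\dots<s_m<s$ in the same open arc. Apply to $\rho_n$ the operation $J$ with $I=(s_m,t)$ and $w=0$. Then, for $j=m,\dots,1$, apply $J$ with $I=(s_{j-1},t)$ and $w=w_j\mathbf 1_{[s,t]}$. On $(s,t)$ the result is $\eta_0$ with each $v_j$ replaced by $\rho_n(s_j)$. Nothing has changed outside $(s_0,t)$.

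Repeat this on all $r$ arcs. Then multiply by the respective $w_0$ on the chosen subarcs, and by $0$ elsewhere. The $(m+1)r$ vectors $\rho_n(s_j)$ are linearly independent, so a linear map $Q$ sends them to the corresponding $v_j$. Thus $Q\mathcal K$ contains the function equal to $\eta$ on the subarcs and to $0$ elsewhere. Finally, let the subarcs exhaust the open arcs. ∎

*Proof of Proposition 1.* Let $\gamma$ be the convex curve given by a basis of $W$. In Lemma 2.2 take $N=n+1$ and $\alpha_j=jR$. As $R\to\infty$, the curve $M_0\gamma/\prod\alpha_j$ tends to $\gamma$ in $C^\infty$. Convexity is an open condition, so we can fix $R$ such that $M_0\gamma$ is convex.

Lemma 2.3 with $m=n$ and $r=1$ gives functions $QM_1^{-1}\rho_n$ arbitrarily $L^1$-close to $M_0\gamma$. By Lemma 2.2, one of them equals $M_2\gamma$ with $M_2\in\mathcal F$. Hence $M_1M_2W\subset T_n$, and the dimensions agree. ∎

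We now pass to the disc. We need the following case of the Riemann–Roch theorem.

**2.4. Theorem, see [V, Ch. IV] and [MS, Appendix C].** *Let $a,b\in\mathcal B$ and $n\ge0$. The operator $Pf=f_{\bar z}-af-b\bar f$ maps*
$$\{f\in W^{1,4}(\Delta): e^{-inx/2}f(e^{ix})\in\mathbb R\}$$
*onto $L^4(\Delta)$. Its kernel $K_n(a,b)$ has real dimension $n+1$. If $f$ lies in this space and $Pf\in\mathcal B$, then $f$ is smooth on $\Delta\setminus\{0\}$.*

Let us recall how this gives the *similarity principle*. Suppose that $f\in W^{1,4}$ and $Pf=0$. Solve $h_{\bar z}=f_{\bar z}/f$ with $h$ real on $\partial\Delta$ and $h(1)=0$, reading the right side as $0$ where $f=0$. Then
$$f=e^hF,\qquad h\text{ continuous},\quad F\text{ holomorphic}.$$
We define the orders of the zeros of $f$ to be those of $F$.

If $0\ne f\in K_n(a,b)$, reflection shows that $F$ is a polynomial with $F(z)=z^n\overline{F(1/\bar z)}$. Therefore
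$$2\,\#\{\text{interior zeros of }f\}+\#\{\text{boundary zeros of }f\}=n.\tag{2.2}$$
Boundary zeros have the same orders as zeros of the trace. So the traces form a Chebyshev space of degree $n$.

The zeros depend continuously on $f\in K_n(a,b)\setminus\{0\}$. Indeed, $|h_{\bar z}|\le|a|+|b|$, so the functions $h$ form a precompact subset of $C(\Delta)$.

Call a Chebyshev space *realizable* if it is the space of traces of some $K_n(a,b)$.

**Proposition 2.** *If $W$ is realizable and $M\in\mathcal F$, then $M^{-1}W$ is realizable.*

*Proof.* A positive smooth weight extends to a positive smooth function on $\Delta$, and multiplying by it only changes $a$. So assume $M=\partial+\alpha$.

Write $z=e^{i\zeta}$ with $\zeta=x+iy$, $y\ge0$, and put $f=e^{in\zeta/2}\varphi$. The equation $Pf=0$ becomes
$$\varphi_{\bar\zeta}=A\varphi+B\bar\varphi,\qquad A=-i\bar za,\quad B=-i\bar z\,b\,e^{-inx}.\tag{2.3}$$
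The space $K_n(a,b)$ corresponds exactly to the smooth solutions of (2.3) which have parity $n$ in $x$, are real for $y=0$, and are $O(e^{ny/2})$. Indeed, for such a solution $f$ is bounded and $f_{\bar z}\in L^4$ on the punctured disc, so the singularity at $0$ is removable. The trace is $\varphi|_{y=0}$.

*Two adjoint solutions.* Consider the equation
$$g_{\bar\zeta}=-Ag-\bar Be^{-2i\alpha y}\bar g.$$
In the variable $z$ its coefficients lie in $\mathcal B$. Theorem 2.4 with $n=0$ gives a nonzero solution $g_0$ which is real on $\partial\Delta$. Applied to $g-i$, it also gives a solution $g_1$ with $\operatorname{Im}g_1=1$ on $\partial\Delta$.

By (2.2), $g_0$ has no zeros. For real $t$, the boundary values of $g_1-tg_0$ lie in the upper half-plane and so have winding number zero. By the similarity principle, $g_1-tg_0$ has no zeros. Hence
$$D=g_0\bar g_1-\bar g_0g_1$$
is bounded away from zero on $\Delta$.

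The functions $\psi_j=e^{\alpha\zeta}g_j$ satisfy $\psi_{\bar\zeta}=-A\psi-\bar B\bar\psi$. If $\varphi$ solves (2.3), then $(\varphi\psi_j)_{\bar\zeta}=B\bar\varphi\psi_j-\bar B\varphi\bar\psi_j$ is purely imaginary. This means that the forms $\omega_j=\operatorname{Im}(\varphi\psi_j\,d\zeta)$ are closed.

*The transform.* Let $\varphi$ correspond to an element of $K_n(a,b)$. The shift by $2\pi$ multiplies $\omega_j$ by $\mu=(-1)^ne^{2\pi\alpha}\ne1$. Thus
$$H_j(\zeta)=\frac1{\mu-1}\int_\zeta^{\zeta+2\pi}\omega_j$$
is a primitive of $\omega_j$ with the same multiplier. Since $D\ne0$, we can define a complex function $\tilde\varphi$ by
$$\operatorname{Im}(\tilde\varphi\psi_j)=H_j,\qquad j=0,1.\tag{2.4}$$
It is smooth, has parity $n$, and is $O(e^{ny/2})$.

On the real axis $\omega_0=0$, so $H_0=0$ and $\tilde\varphi$ is real. There we also have $H_1=e^{\alpha x}\tilde\varphi$ and $\partial H_1=e^{\alpha x}\varphi$. Hence
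$$(\partial+\alpha)\tilde\varphi=\varphi\qquad\text{for }y=0.\tag{2.5}$$

Differentiating (2.4) with respect to $\bar\zeta$ gives
$$g_j\tilde\varphi_{\bar\zeta}-e^{-2i\alpha y}\,\bar g_j\,\overline{(\tilde\varphi_\zeta+\alpha\tilde\varphi-\varphi)}=-(g_j)_{\bar\zeta}\,\tilde\varphi+e^{-2i\alpha y}\,\overline{(g_j)_\zeta\,\tilde\varphi}.$$
Eliminate the second term from these two equations. We obtain $\tilde\varphi_{\bar\zeta}=\tilde A\tilde\varphi+\tilde B\overline{\tilde\varphi}$, where
$$\tilde A=\frac{\bar g_0(g_1)_{\bar\zeta}-\bar g_1(g_0)_{\bar\zeta}}D,\qquad \tilde B=e^{-2i\alpha y}\,\frac{\overline{g_1(g_0)_\zeta-g_0(g_1)_\zeta}}D .$$
These coefficients are smooth, periodic and independent of $\varphi$. Since $g_j\in W^{1,4}(\Delta)$, they come from some $\tilde a,\tilde b\in\mathcal B$ as in (2.3). By (2.5), the traces of $K_n(\tilde a,\tilde b)$ contain $(\partial+\alpha)^{-1}W$. The dimensions agree. ∎

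*Proof of Theorem A.* The space $T_n$ is realizable. By Propositions 1 and 2, every Chebyshev space is the space of traces of some $K_n(a,b)$. Solve $h_{\bar z}=a$ with $h$ real on $\partial\Delta$. Multiplication by $e^{-h}$ maps $K_n(a,b)$ onto $K_n(be^{\bar h-h})$. ∎

*Proof of the Corollary.* Each order of vanishing imposes one real linear condition at a boundary point and two at an interior point. So some $f\ne0$ vanishes on any given divisor of degree $n$, and by (2.2) it has no other zeros. Two independent such functions would have a combination with an extra boundary zero, which is impossible. This proves 1.

For 2, put $b_k=b\,(z/\bar z)^k$ for all integers $k$ with $n+2k\ge0$. Multiplication by $z$ maps $K_{n+2k}(b_k)$ into $K_{n+2k+2}(b_{k+1})$ and preserves traces. ∎

## §3. Proof of Theorem B

The implications a) ⇒ b) ⇒ c) are immediate. Assume c). The compact sets
$$\{(x,\ell)\in[0,2\pi]\times S^m:\ \ell\cdot\gamma^{(j)}(x)=0\text{ for all }j<N\}$$
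decrease with $N$ and have empty intersection. So one of them is empty, and Lemma 2.2 applies to $\gamma$.

By Fourier approximation, $M_0\gamma$ is an $L^1$-limit of functions $Q\rho_n$, where $n$ is large and has the parity of $\gamma$. Hence $M\gamma=Q\rho_n$ for some $n$, $Q$ and $M\in\mathcal F$. Thus $\gamma=QM^{-1}\rho_n$. The curve $M^{-1}\rho_n$ is convex by Lemma 2.1, which proves a).

For the bound, take $\alpha_j=jR$ with $R$ so large that $M_0\gamma$ can be cut into $r$ arcs of order $m$. Choose $n\in\{(m+1)r-1,\ (m+1)r\}$ of the right parity. Lemmas 2.3 and 2.2 give $M_2\gamma=QM_1^{-1}\rho_n$. So $\gamma$ is a projection of the convex curve $(M_1M_2)^{-1}\rho_n$. ∎

## §4. Proof of Theorem C

The two implications are Propositions 3 and 4. In the first, the Chebyshev space is built from holomorphic vector fields along the membrane. In the second, the membrane sends each complex point given by Theorem A to the real line through it.

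**Proposition 3.** *If $\gamma$ has a membrane $\Phi$ of degree $d$, then $d$ is an integer and $\gamma$ is a projection of a convex curve in $\mathbb RP^d$.*

Consider the holomorphic line bundle $E=\Phi^*TS^2\subset\Sigma\times\mathbb R^3$ with its Levi-Civita connection. Its total curvature is $\operatorname{Area}\Phi$. Along $C_0$, the pair $(\gamma,\tau)$ is a positive orthonormal frame of $E$, and it turns by the angle $L$ relative to parallel transport. Along $C_j$, $j\ge1$, a pole $p_j$ of the great circle is a parallel section of $E$. Put $\nu=\gamma$ on $C_0$ and $\nu=p_j$ on $C_j$.

Let $\mathcal H$ be the real space of holomorphic sections $s$ of $E$, smooth up to the boundary, such that
$$s'\cdot\nu=0\quad\text{on }\partial\Sigma .$$
Here the prime is the derivative along the boundary, taken in $\mathbb R^3$. On $C_j$, $j\ge1$, the condition says that $s\cdot p_j$ is constant. On $C_0$ it says that
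$$s=u\gamma+\frac{u'}{|\gamma'|}\tau,\qquad\text{where }u=s\cdot\gamma .\tag{4.1}$$

For $\ell\in\mathbb R^3$ put $s_\ell=\ell-(\ell\cdot\Phi)\Phi$. This section is holomorphic, because the gradient of a linear function is a conformal vector field on $S^2$. It lies in $\mathcal H$, with $u=\ell\cdot\gamma$.

**4.1. Lemma.** *Suppose that all boundary zeros of $s\in\mathcal H$ have finite order. Then*
$$\#\{\text{zeros of }u\}+2\,\#\{\text{interior zeros of }s\}+\#\{\text{zeros of }s\text{ on }C_1\cup\dots\cup C_k\}=d.$$

*Proof.* The line field $\mathbb Rs$ extends smoothly along $\partial\Sigma$ through the zeros. Let $\operatorname{Rot}$ be its total rotation relative to parallel transport. Apply the Poincaré–Hopf formula, going around the boundary zeros by small half-circles. This gives
$$2\pi\,\#\{\text{interior zeros of }s\}+\pi\,\#\{\text{boundary zeros of }s\}=\operatorname{Area}\Phi+\operatorname{Rot}.$$

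On $C_j$, $j\ge1$, the line $\mathbb Rs$ is either always or never orthogonal to $p_j$. So $C_j$ contributes nothing to $\operatorname{Rot}$.

On $C_0$, by (4.1), the line equals $\mathbb R\tau$ exactly at the zeros of $u$. At a zero $x_0$ of order $q$ we have $u/u'\sim(x-x_0)/q$, so the line crosses $\mathbb R\tau$ in the negative direction. Hence
$$\operatorname{Rot}=L-\pi\cdot(\text{number of distinct zeros of }u).$$
At such a point $s$ vanishes to order $q-1$. The formula follows. ∎

Take $s=s_\ell$, where $\ell$ is a unit vector with $\pm\ell\notin\Phi(\partial\Sigma)$. We get
$$d=\#\{\text{zeros of }\ell\cdot\gamma\}+2\,\#\Phi^{-1}\{\ell,-\ell\}.\tag{4.2}$$
In particular, $d$ is an integer and $\gamma$ has parity $d$.

**4.2. Lemma.** *All boundary zeros of a nonzero $s\in\mathcal H$ have finite order.*

*Proof.* For almost every $\ell$, the section $s+s_\ell$ has no boundary zeros. By Lemma 4.1, $u+\ell\cdot\gamma$ then has at most $d$ zeros. Letting $\ell\to0$, we see that $u$ changes sign at most $d$ times.

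Suppose that $s$ is flat at a boundary point. Choose a holomorphic coordinate $z$ which identifies a neighborhood of this point with an upper half-disc centered at $0$. Choose a holomorphic frame $\mathbf e$ which is a positive multiple of $\nu$ along the diameter. Such a frame is obtained from any frame by solving a Dirichlet problem for its argument.

Write $s=F\mathbf e$. On the diameter, $\operatorname{Re}F$ has the sign of $s\cdot\nu$. After replacing $F$ by one of $\pm F,\pm zF$, we may assume that $\varrho=\operatorname{Re}F\ge0$ on some interval $[-\delta,\delta]$.

We finish with the argument for the local Hopf lemma [BR]. The function
$$F(z)-\frac1{\pi i}\int_{-\delta}^\delta\frac{\varrho(t)\,dt}{t-z}$$
has zero real part on $(-\delta,\delta)$, so it extends holomorphically across $0$. Since $F$ is flat, its Taylor coefficients at $0$ are
$$-\frac1{\pi i}\int_{-\delta}^\delta\varrho(t)\,t^{-j-1}dt .$$
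They grow at most exponentially. Taking $j$ odd, we conclude that $\varrho=0$ near $0$. Then $F$ itself extends by reflection. Being flat, it vanishes identically, a contradiction. ∎

**4.3. Lemma.** $\dim\mathcal H\ge d+1$.

*Proof.* Consider the map $s\mapsto s\cdot\nu$ from holomorphic sections of Hölder class $C^{1,1/2}$ to real $C^{1,1/2}$-functions on $\partial\Sigma$, of parity $d$ on $C_0$. By the Riemann–Roch theorem for bordered surfaces ([V], [MS, Appendix C]), it is Fredholm. Its index is $\chi(\Sigma)$ plus the Maslov index of the line field $\nu^\perp\subset E|_{\partial\Sigma}$. This Maslov index equals $(\operatorname{Area}\Phi+L)/\pi=d$. So the index is $1-k+d$.

Now compose with differentiation along the boundary. On each $C_j$, $j\ge1$, take as its target the $C^{0,1/2}$-functions of mean zero. Differentiation then has index $0$ on $C_0$ and index $1$ on each other component. The composition has index $d+1$.

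The operator $s\mapsto s'\cdot\nu$ differs from this composition by the compact term $s\cdot\gamma'$ on $C_0$. So its kernel has dimension at least $d+1$. On the kernel $(s\cdot\nu)'=s\cdot\nu'$, and Schauder estimates show inductively that $s$ is smooth. ∎

*Proof of Proposition 3.* By Lemmas 4.1 and 4.2, the function $u$ of any nonzero $s\in\mathcal H$ has at most $d$ zeros. In particular, $s\mapsto u$ is injective and $\dim\mathcal H\le d+1$. By Lemma 4.3, the functions $u$ form a Chebyshev space of degree $d$. It contains all the functions $\ell\cdot\gamma$. ∎

**Proposition 4.** *If $\gamma$ is a projection of a convex curve in $\mathbb RP^n$, then it has a membrane of degree $n$.*

By Theorem A, there is $f:\Delta\to\mathbb C^3$ with components in some $K_n(b)$ whose trace is a positive multiple of $\gamma$. Put
$$f^\times=\operatorname{Re}f\times\operatorname{Im}f,\qquad \Phi=f^\times/|f^\times|\quad\text{where }f^\times\ne0 .$$
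Multiplying $f$ by a nonzero complex scalar does not change $\Phi$.

In the notation of (2.3), on the line $y=0$ we have $\varphi_y=i\varphi_x-2iB\varphi$. Hence
$$\operatorname{Re}\varphi\times\operatorname{Im}\varphi=y\,(\varphi\times\varphi_x)|_{y=0}+O(y^2).$$
Since $\gamma$ is immersed, $\Phi$ is defined at all interior points near $\partial\Delta$. It extends continuously to $\partial\Delta$, where it equals $\gamma^*$.

**4.4. Lemma.** *Let $z$ be an interior point with $f^\times(z)\ne0$, and let $\ell\in S^2$. Then $\Phi(z)=\pm\ell$ if and only if $\ell\cdot f(z)=0$. The local degree of $\Phi$ at $z$ equals the order of this zero. If the zero is simple and $z\ne0$, then $d\Phi(z)$ is invertible.*

*Proof.* The vectors $\operatorname{Re}f,\operatorname{Im}f$ form a positive basis of $T_\Phi S^2$. So $v\mapsto v\cdot f$ is an orientation-preserving isomorphism $T_\Phi S^2\to\mathbb C$. It sends the tangential part of $\ell$ to $\ell\cdot f$. This tangential part is a vector field on $S^2$ whose only zeros are $\pm\ell$, both nondegenerate of index $1$. For the last claim, the similarity principle shows that the differential of $\ell\cdot f$ at a simple zero is complex linear and nonzero. ∎

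Thus, on the interior points where it is defined, $\Phi$ has discrete fibers and positive local degree, and so it is open. By Stoïlow's theorem [St], it is holomorphic there for a unique complex structure. We next construct boundary charts.

Let $x_0\in\partial\Delta$ and $\ell_0=\gamma^*(x_0)$. Let $q+1\ge2$ be the order of the zero of $\ell_0\cdot\gamma$ at $x_0$. In a holomorphic coordinate $w$ on $S^2$ centered at $\ell_0$,
$$w(\gamma^*(x))=(x-x_0)^qh(x),\qquad h\text{ smooth},\quad h(x_0)\ne0 .$$
The arc $\sigma(x)=(x-x_0)h(x)^{1/q}$ is smooth and regular near $x_0$.

**4.5. Lemma.** *A branch $\xi$ of $(w\circ\Phi)^{1/q}$ equals $\sigma$ on $\partial\Delta$ near $x_0$. It maps a neighborhood of $x_0$ in $\Delta$ homeomorphically onto a one-sided neighborhood of $0$ lying to the left of $\sigma$.*

*Proof.* Choose a small closed half-disc $U$ at $x_0$ containing no other zero of $\ell_0\cdot f$. Let $\Theta$ be the increment of $\arg(w\circ\Phi)$ along $\partial U\setminus\{x_0\}$. We first show that $\Theta=\pi q$.

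For small $\varepsilon>0$ define $\ell^\pm$ by $w(\ell^\pm)=\pm i\varepsilon h(x_0)$. Since $(\gamma^*)'$ is parallel to $\tau$,
$$\ell^\pm=\ell_0\pm c\,\varepsilon\gamma(x_0)+O(\varepsilon^2),\qquad c\ne0 .$$
Under the substitution $x=x_0+\varepsilon^{1/(q+1)}t$, the functions $\varepsilon^{-1}\ell^\pm\cdot\gamma$ converge to $c't^{q+1}\pm c$, with $c'\neq0$. So the two of them together have exactly two real zeros near $x_0$.

By continuity of zeros, each of $\ell^\pm\cdot f$ has $q+1$ zeros in $U$, with interior zeros counted twice. Together they therefore have $q$ interior zeros. By Lemma 4.4, the function $(w\circ\Phi)^2+\varepsilon^2h(x_0)^2$ has winding number $q$ along $\partial U$. On the boundary near $x_0$, the values of $(w\circ\Phi)^2$ stay close in direction to $h(x_0)^2$. So for small $\varepsilon$ the same winding number equals $\Theta/\pi$. Thus $\Theta=\pi q$.

Take the branch $\xi$ on $U\setminus\{x_0\}$ which equals $\sigma$ for $x>x_0$, and put $\xi(x_0)=0$. Since $\Theta=\pi q$, it also equals $\sigma$ for $x<x_0$. The loop $\xi(\partial U)$ has winding number $1$ about points near $0$ to the left of $\sigma$, and $0$ about those to the right.

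All local degrees of $\xi$ are positive. So points near $0$ on the left have exactly one preimage, and those on the right have none. By openness, points of $\sigma$ near $0$ have no interior preimage. The lemma follows. ∎

*Proof of Proposition 4.* It remains to treat the interior points where $f^\times=0$, and to compute the degree.

*A perturbation.* Fix $\ell\in S^2$ with $\pm\ell\notin\gamma^*(S^1)$. Choose $0<r_1<r_2<1$ such that $f^\times\ne0$ for $r_1\le|z|<1$. We may also assume that the annulus $\mathcal A=\{r_1\le|z|\le r_2\}$ contains no branch points of $\Phi$ and no zeros of $\ell\cdot f$.

Evaluation $K_n(b)\to\mathbb C$ at an interior point is onto. Otherwise some nonzero element would vanish there and at $n-1$ boundary points, contrary to (2.2). The set
$$\mathcal R=\{v\in\mathbb C^3:\operatorname{Re}v\times\operatorname{Im}v=0\}$$
consists of $0$ and a submanifold of real codimension $2$. By Sard's theorem there is $g\in K_n(b)^3$, arbitrarily close to $f$, such that $g(0)\notin\mathcal R$ and such that on the punctured open disc $g$ avoids $0$ and is transversal to $\mathcal R$.

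Let $\hat f$ equal $g$ for $|z|\le r_1$ and $f$ for $|z|\ge r_2$, interpolated on $\mathcal A$ by a cutoff function. Define $\hat\Phi$ from $\hat f$ as before. If $g$ is close enough to $f$, then $\hat\Phi$ is an orientation-preserving immersion on $\mathcal A$. Lemma 4.4 applies on both sides of $\mathcal A$. In the open disc, $\hat f^\times$ vanishes only at finitely many points $z_1,\dots,z_k$, all with $0<|z_j|<r_1$.

*The holes.* Multiply $g$ by a complex constant so that $g(z_j)=p_j$ is a real unit vector. Put $Y=\operatorname{Im}g$. Then
$$g^\times=p_j\times dY(z-z_j)+O(|z-z_j|^2).$$
Transversality says that $p_j\times dY:\mathbb R^2\to p_j^\perp$ is an isomorphism. Replace $z_j$ by its circle of directions $C_j$. Then $\hat\Phi$ extends continuously, and it maps $C_j$ homeomorphically onto the great circle $S^2\cap p_j^\perp$.

For each unit vector $\ell'\perp p_j$, the zero of $\ell'\cdot g$ at $z_j$ is simple. By compactness and continuity of zeros, there is a disc around $z_j$ in which every $\ell'\cdot g$, $\ell'\in S^2$, has at most one zero. On the punctured disc, $\hat\Phi$ is therefore injective and misses the great circle. So $\hat\Phi$ maps a collar of $C_j$ homeomorphically onto a one-sided neighborhood of that circle.

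Let $\Sigma$ be the resulting disc with $k$ holes. Use Stoïlow's charts in the interior, the charts of Lemma 4.5 along $C_0=\partial\Delta$, and $\hat\Phi$ itself along the other $C_j$. With this atlas, $\hat\Phi$ is a membrane for $\gamma$.

*The degree.* For $g$ close to $f$, the function $\ell\cdot\hat f$ has no zeros on $\mathcal A$. It has as many zeros in $|z|<r_1$ as $\ell\cdot f$. Both facts persist when we move $\ell$ slightly so that it lies on none of the $k$ great circles. Now (4.2), Lemma 4.4 and (2.2) show that the degree is $n$. ∎

By Theorem B and Proposition 4, membranes exist. Their degrees are positive integers, so the minimal area is attained. This completes the proof of Theorem C. ∎

## §5. Proof of Theorem D

Let $\gamma$ be an immersed plane projection of a convex curve in $\mathbb RP^3$. Its parity is odd and its order is at most $3$, so its order is $3$. The tangents through a point correspond to the zeros of the Wronskian of two independent elements of a Chebyshev space of degree $3$. Such a Wronskian has at most four zeros, by [SS1]; see also [SSS, Theorem 1]. This proves necessity.

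Conversely, let $\gamma$ be immersed of order $3$ and class at most $4$. We construct a membrane of degree $3$.

Every line meets $\gamma$ once or three times, and no line is tangent twice. Hence $\gamma^*$ is a Jordan curve disjoint from $-\gamma^*$. It is regular except for ordinary cusps at the inflections of $\gamma$. Let $\iota$ be their number, and let $\Omega$ be the component of $S^2\setminus\gamma^*$ lying to the left of $\gamma^*$.

**5.1. Lemma.** *The closure of $\Omega$ is a membrane of degree $\iota+2$. This degree is $5$ if $-\gamma^*\subset\Omega$, and $3$ otherwise.*

*Proof.* Parametrize $\gamma$ by arclength, and let $\kappa$ be its geodesic curvature. Then
$$\tau'=-\gamma+\kappa\gamma^*,\qquad(\gamma^*)'=-\kappa\tau.$$
So the left normal of $\gamma^*$ points along $\kappa\gamma$.

Suppose $\kappa(x_0)\ne0$ and put $\ell=\gamma^*(x_0)+\varepsilon\kappa(x_0)\gamma(x_0)$. Near $x_0$, the leading part of $\ell\cdot\gamma$ is $\kappa(x_0)\big(\tfrac12(x-x_0)^2+\varepsilon\big)$. Thus lines just to the left of $\gamma^*$ meet $\gamma$ once, and lines just to the right meet it three times.

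The lines inside a cusp meet $\gamma$ three times near the inflection. Therefore $\Omega$ has angle $2\pi$ at each cusp. There the square root of a holomorphic coordinate is a smooth boundary chart, as in Lemma 4.5 with $q=2$. So $\overline\Omega$ is a membrane.

The total geodesic curvature of $\partial\Omega$ is $L$, and each cusp has exterior angle $-\pi$. The Gauss–Bonnet formula gives
$$\operatorname{Area}\Omega+L-\pi\iota=2\pi.$$
Hence the degree is $\iota+2$. For the last assertion, apply (4.2) to a point $\ell$ just to the right of $\gamma^*$. ∎

In particular, $\iota$ is $1$ or $3$. If $\iota=1$, we already have a membrane of degree $3$.

Let $\iota=3$, with inflections at $x_1,x_2,x_3$. For $i<j$ put $p_{ij}=\pm\gamma^*(x_i)\times\gamma^*(x_j)\ne0$. The function $p_{ij}\cdot\gamma^*$ has zeros of order at least two at $x_i$ and $x_j$. Since the class is at most $4$, both are double and there are no others. Choose the sign so that this function is nonnegative.

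Then $p=p_{12}+p_{13}+p_{23}$ satisfies $p\cdot\gamma^*>0$ everywhere. The closed hemisphere $\{v:p\cdot v\le0\}$ misses $\gamma^*$ and contains $-\gamma^*$, so it lies in $\Omega$. Removing its interior from $\overline\Omega$ lowers the area by $2\pi$ and leaves a membrane of degree $3$.

In both cases Theorem C gives a convex curve in $\mathbb RP^3$ projecting to $\gamma$.

Finally, take the intersection point of an inflectional tangent with another tangent. At least three tangents pass through it, counted with multiplicities. Their number is even, since $\gamma^*$ is periodic. So the class is exactly $4$. ∎

## §6. Some remarks and problems

**On developables.** The point $(\partial+c)\gamma(x)$ lies on the tangent line to $\gamma$ at $x$. So Proposition 1 and Lemma 2.1 have a geometric meaning. Every closed convex curve is joined to a rational normal curve by a finite chain of closed convex curves, each lying on the tangent developable of the preceding one.

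**Problem.** Is the length of the shortest such chain bounded in terms of $n$?

**On the coefficient $b$.** The function $b$ in Theorem A is smooth up to the boundary. Our construction allows one singular point, at the center, because the adjoint solutions $\psi_j$ have monodromy around it.

**Problem.** Can $b$ always be chosen smooth on the whole disc?

**On the least dimension.** Theorem C determines $n(\gamma)$ for immersed plane curves. For curves in higher dimensions, Theorem B gives only finiteness and an upper bound.

**Problem.** Find an analogue of Theorem C for curves in $\mathbb RP^m$ with $m\ge3$.
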